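\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\disj}{\mathrm{dp}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of removal and stability for Erd\H{o}s--Ko--Rado}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H{o}s--Ko--Rado theorem states that, for $n\ge 2k$, no intersecting family of $k$-subsets of $[n]$ is larger than a star. Das and Tran proved a robust version of this result: a family about $\ell$ times as large as a star, with not many more disjoint pairs than $\ell$ stars would have, differs little from a union of $\ell$ stars. Their proof relies on Filmus's extension of the Friedgut--Kalai--Naor theorem to slices of the cube.

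We give a short, self-contained proof of the Das--Tran removal lemma, over its full range of parameters and with an explicit constant. In place of the Friedgut--Kalai--Naor theorem and its extension, we use a single application of Bessel's inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many applications of extremal set theory require one to understand families that are only nearly extremal, and that only nearly satisfy the given restriction. The basic example concerns \emph{intersecting} families, those in which every two members meet. Here the removal lemma of Das and Tran~\cite{dt16} gives a precise description of the large families that are nearly intersecting. The purpose of this paper is to prove that lemma from first principles. We first recall its background.

\subsection{Intersecting families and their stability}

The \emph{star} with centre $i$ consists of the $\binom{n-1}{k-1}$ members of $\binom{[n]}{k}$ that contain $i$. Erd\H{o}s, Ko and Rado~\cite{ekr61} proved that for $n\ge 2k$ no intersecting subfamily of $\binom{[n]}{k}$ is larger, and Hilton and Milner~\cite{hm67} found the best bound for intersecting families lying in no star. Later, Friedgut~\cite{fri08}, Dinur and Friedgut~\cite{df09}, Keevash~\cite{kee08} and Keevash and Mubayi~\cite{km10} showed, in various ranges of $k$, that an intersecting family of almost maximum size has almost all of its members in one star.

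\subsection{Removal lemmas for families with few disjoint pairs}

Friedgut and Regev~\cite{fr18} considered families in which a few pairs are allowed to be disjoint. When $k/n$ is bounded away from $0$ and $\frac12$, they showed that such a family becomes intersecting once a few sets are deleted. For families whose size is near a multiple of the size of a star, Das and Tran~\cite[Theorem~1.2]{dt16} obtained the following quantitative result. They stated it for an unspecified absolute constant $C>1$, and our proof supplies a value.

\begin{theorem}[Das--Tran]\label{thm:removal}
Let $C=42$. Let $n,k,\ell$ be positive integers with $n>2k\ell^2$, and let $\alpha,\beta$ be real numbers with $\max(2\ell|\alpha|,|\beta|)\le\frac{n-2k}{(20C)^2n}$. Suppose that $\cF\subseteq\binom{[n]}{k}$ has $(\ell-\alpha)\binom{n-1}{k-1}$ members and at most $\left(\binom{\ell}{2}+\beta\right)\binom{n-1}{k-1}\binom{n-k-1}{k-1}$ disjoint pairs. Then some union $\cS$ of $\ell$ stars satisfies
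\[
|\cF\,\Delta\,\cS|\le C\bigl((2\ell-1)\alpha+2\beta\bigr)\frac{n}{n-2k}\binom{n-1}{k-1}.
\]
\end{theorem}

Das and Tran applied this to a question of Bollob\'as, Narayanan and Raigorodskii~\cite{bnr16} on independent sets in random subgraphs of the Kneser graph. Balogh, Krueger and Luo~\cite{bkl23} later determined the sharp threshold in that problem for all $n>2k$. More recently, Yang~\cite{yang26} used the lemma in studying the typical structure of intersecting families.

\subsection{Rounding affine functions}

The proof in~\cite{dt16} opens with a short eigenvalue computation, which shows that the characteristic function $f$ of $\cF$ is close to an affine function $g$. The difficulty lies in passing from $g$ to a union of stars. For this, Das and Tran invoke a theorem of Filmus~\cite{fil16} and then examine six cases. Filmus's theorem is proved in turn by applying the Friedgut--Kalai--Naor theorem~\cite{fkn02} to random subcubes and estimating hypergeometric distributions.

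There has been further work on theorems of this type. Filmus simplified his argument in a manuscript~\cite{fil21a}, which we know only from its abstract, and treated the symmetric group in~\cite{fil21b}, again by reduction to the cube. Jendrej, Oleszkiewicz and Wojtaszczyk~\cite{jow15} gave an elementary proof for sums of independent variables. Keller and Klein~\cite{kk20} used hypercontractivity to handle higher degrees on the slice, under a stronger assumption on the error than is available here.

We keep the eigenvalue computation, and replace Filmus's theorem by the following observation. Since $f$ takes integer values, the function $z=\exp(2\pi\sqrt{-1}\,g)$ is nearly constant. Yet exchanging two elements of the ground set multiplies $z$ by a fixed phase, determined by the difference of two coefficients of $g$. Bessel's inequality therefore forces these differences to be nearly integers. We round them, and identify the resulting function from its mean and variance.

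Several ingredients are borrowed. Lemma~\ref{lem:spectral}, and the count of disjoint pairs that excludes the complement of a star, come from~\cite{dt16}. Inequality~\eqref{eq:key} is, up to constants, a case of the estimate that Filmus obtains from random subcubes~\cite{fil16}, and the rounding that follows it is modelled on~\cite[Section~2.3]{fil21b}. Exponentials are a classical way to measure distance from the integers, as in Hal\'asz's work~\cite{hal77}, and studying them under a random exchange is in the spirit of Stein's method~\cite{ste86}. Our contribution is the direct proof of~\eqref{eq:key}, together with the moment argument that shortens the final case analysis. No result from these papers is assumed.

\subsection{Notation and organisation}

Throughout, $n>2k$, and we abbreviate
\[
p=\frac kn,\qquad N=\binom{n-1}{k-1}=p\binom nk,\qquad D=\binom{n-k-1}{k-1}.
\]
The number of unordered disjoint pairs in $\cF$ is $\disj(\cF)$, and $\dist(t,\Z)$ is the distance from $t$ to the nearest integer. Section~\ref{sec:removal} contains the whole proof of Theorem~\ref{thm:removal}, and Section~\ref{sec:conc} contains some brief remarks.

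\section{The removal lemma}\label{sec:removal}

We regard a real or complex function on $\binom{[n]}{k}$ as a random variable, evaluated at a uniformly random $k$-set. Thus $\langle\phi,\psi\rangle=\Exp[\phi\overline\psi]$, $\|\phi\|^2=\Exp|\phi|^2$ and $\Var(\phi)=\|\phi-\Exp\phi\|^2$. Let $x_i$ be the characteristic function of the star with centre $i$. A function is \emph{affine} if it has the form $\sum_i a_ix_i$. This includes the constants, because $\sum_i x_i=k$. The \emph{affine part} of a function is its orthogonal projection onto the space of affine functions.

We begin with the spectral estimate of Das and Tran.

\begin{lemma}\label{lem:spectral}
Suppose that $\cF\subseteq\binom{[n]}{k}$ satisfies $|\cF|=(\ell-\alpha)N$ and $\disj(\cF)\le\left(\binom\ell2+\beta\right)ND$. Let $f$ be its characteristic function, and let $g$ be the affine part of $f$. Then
\[
\|f-g\|^2\le\delta p,\qquad\text{where}\quad\delta=\frac{(2\ell-1)\alpha+2\beta}{1-2p}.
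\]
\end{lemma}

The proof uses the adjacency operator of the Kneser graph, $(A\phi)(F)=\sum_{G\cap F=\emptyset}\phi(G)$. Its eigenvalues are well known~\cite{lov79}, and the standard derivation takes only a few lines. Let $V_d$ be the span of the monomials $x_I=\prod_{i\in I}x_i$ with $|I|\le d$, and let $V_{-1}=\{0\}$. Then $V_1$ is the space of affine functions and $V_k$ is the space of all functions. For $|I|=d\le k$, counting the $k$-sets that contain $I$ and avoid a given $k$-set yields
\[
Ax_I=\binom{n-k-d}{k-d}\prod_{i\in I}(1-x_i)\in\lambda_dx_I+V_{d-1},\qquad\text{where}\quad\lambda_d=(-1)^d\binom{n-k-d}{k-d}.
\]
Since $A$ is self-adjoint, it acts on $V_d\cap V_{d-1}^\perp$ as multiplication by $\lambda_d$. We have $\lambda_0=(\frac1p-1)D$ and $\lambda_1=-D$. For $2\le d\le k$ we have $|\lambda_d|\le 2pD$, because $|\lambda_d/\lambda_{d-1}|=\frac{k-d+1}{n-k-d+1}\le 2p<1$.

\begin{proof}[Proof of Lemma~\ref{lem:spectral}]
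The operator $B=\mathrm{Id}+A/D$ has eigenvalue $1/p$ on $V_0$ and eigenvalue $0$ on $V_1\cap V_0^\perp$, while its eigenvalues on $V_1^\perp$ are at least $1-2p$. As $\Exp f=\|f\|^2=(\ell-\alpha)p$, we obtain
\[
(\ell-\alpha)^2p+(1-2p)\|f-g\|^2\le\langle Bf,f\rangle=(\ell-\alpha)p+\frac{2p\,\disj(\cF)}{ND}\le(\ell^2-\alpha+2\beta)p.
\]
Hence $(1-2p)\|f-g\|^2\le\bigl((2\ell-1)\alpha+2\beta-\alpha^2\bigr)p$, which implies the lemma.
\end{proof}

The next lemma takes the place of Filmus's theorem.

\begin{lemma}\label{lem:round}
Let $f:\binom{[n]}{k}\to\{0,1\}$ have affine part $g$, and suppose that $\eps=\|f-g\|^2\le p/80$. Then $\|f-u\|^2\le42\eps$ for some function
\[
u=c+\sigma\sum_{i\in S}x_i,\qquad\text{with}\quad c\in\Z,\quad\sigma\in\{1,-1\},\quad S\subseteq[n],\quad|S|\le n/2.
\]
\end{lemma}

We need two simple facts about affine functions. For $i\ne j$, put
\[
q=\Prb(x_i=0,\ x_j=1)=\frac{k(n-k)}{n(n-1)}\ge\frac p2 .
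\]
Then $\Var(x_i)=q-q/n$ and $\Cov(x_i,x_j)=-q/n$, which gives the first fact:
\begin{equation}\label{eq:var}
\Var\Bigl(\sum_ia_ix_i\Bigr)=\frac qn\sum_{i<j}|a_i-a_j|^2\le q\sum_i|a_i|^2 .
\end{equation}
Next, let $T$ be a uniformly random $(k-1)$-subset of $[n]\setminus\{i,j\}$, and define
\[
\partial_{ij}\phi=\Exp\bigl[\phi(T\cup\{i\})-\phi(T\cup\{j\})\bigr]=\frac1q\langle\phi,x_i-x_j\rangle.
\]
The second expression shows that $\partial_{ij}\phi$ depends only on the affine part $\sum_ra_rx_r$ of $\phi$, and the first then shows that $\partial_{ij}\phi=a_i-a_j$. Taking the affine part preserves the mean and does not increase the norm. So~\eqref{eq:var} gives the second fact, a form of Bessel's inequality:
\begin{equation}\label{eq:bessel}
\frac qn\sum_{i<j}|\partial_{ij}\phi|^2\le\Var(\phi).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Write $g=\sum_ia_ix_i$ with real $a_i$. Let $e(t)=\exp(2\pi\sqrt{-1}\,t)$, so that $4\dist(t,\Z)\le|e(t)-1|\le2\pi|t|$, and consider $z=e(g)$. Since $f$ is integer-valued, $z=e(g-f)$, and hence
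\[
\Var(z)\le\|z-1\|^2\le4\pi^2\eps .
\]
Since $g$ is affine, $z(T\cup\{i\})=e(a_i-a_j)\,z(T\cup\{j\})$, and hence
\[
\partial_{ij}z=\bigl(e(a_i-a_j)-1\bigr)\,\Exp[z\mid x_i=0,\ x_j=1].
\]
We are conditioning on an event of probability $q$, and $\operatorname{Re}z=1-\frac12|z-1|^2$. The conditional expectation therefore has real part at least $1-2\pi^2\eps/q\ge\frac12$. Thus $|\partial_{ij}z|\ge2\dist(a_i-a_j,\Z)$, and~\eqref{eq:bessel}, applied to $z$, yields
\begin{equation}\label{eq:key}
\frac qn\sum_{i<j}\dist(a_i-a_j,\Z)^2\le\pi^2\eps.
\end{equation}

It remains to round. By averaging in~\eqref{eq:key}, we can fix $j$ with $q\sum_i\dist(a_i-a_j,\Z)^2\le2\pi^2\eps$. Write $a_i-a_j=m_i+b_i$ with $m_i\in\Z$ and $-\frac12\le b_i<\frac12$, and consider the integer-valued function
\[
w=f-\sum_im_ix_i=(f-g)+\sum_ib_ix_i+ka_j.
\]
As $f-g$ is orthogonal to all affine functions, \eqref{eq:var} gives $\Var(w)\le\eps+q\sum_ib_i^2\le(1+2\pi^2)\eps\le21\eps$. Let $c_0$ be an integer nearest to $\Exp w$. Then $|c_0-\Exp w|\le|w-\Exp w|$ everywhere, so
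\[
\|w-c_0\|^2=\Var(w)+(c_0-\Exp w)^2\le2\Var(w)\le42\eps .
\]
We may therefore take $u=c_0+\sum_im_ix_i$, provided it has the stated form. Since $f$ is $\{0,1\}$-valued, $|a_i-a_r|=|\partial_{ir}f|\le1$ for all $i\neq r$, and so the $m_i$ lie in a set of two consecutive integers. Let $m$ be a most common value, and let $S=\{i:m_i\ne m\}$. Then $|S|\le n/2$ and $u=(c_0+mk)\pm\sum_{i\in S}x_i$.
\end{proof}

To finish, we determine $c$, $\sigma$ and $|S|$ by comparing the mean and variance of $u$ with those of $f$.

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
Let $f$ and $\delta$ be as in Lemma~\ref{lem:spectral}, which shows in particular that $\delta\ge0$. Put $\eta=C\delta$. We must find a union $\cS$ of $\ell$ stars with $|\cF\,\Delta\,\cS|\le\eta N$. The hypotheses give $\delta\le3/(20C)^2$, and both $\eta$ and $|\alpha|$ are at most $10^{-3}$. If $k=1$, then $|\cF|=\ell-\alpha$ forces $\alpha=0$, and $\cF$ is itself a union of $\ell$ stars. Assume from now on that $k\ge2$.

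Lemmas~\ref{lem:spectral} and~\ref{lem:round} provide $u=c+\sigma\sum_{i\in S}x_i$, where $s=|S|\le n/2$, such that
\begin{equation}\label{eq:close}
\Exp|f-u|\le\|f-u\|^2\le\eta p .
\end{equation}
The first inequality holds because $f-u$ is integer-valued.

We first compare variances. Let $\mu=\Exp f=(\ell-\alpha)p$. Since $|f-\mu|\le1$ and $|u-f|\le(u-f)^2$, we have $(u-\mu)^2\le(f-\mu)^2+3(u-f)^2$ everywhere. Moreover, $\mu(1-\mu)\le\ell p(1-\ell p)+|\alpha|p$, as $t(1-t)$ is $1$-Lipschitz on $[0,1]$. Thus, by~\eqref{eq:var} and~\eqref{eq:close},
\[
p(1-p)\frac{s(n-s)}{n-1}=\Var(u)\le\mu(1-\mu)+3\eta p\le p(1-p)\Bigl(\ell+\frac1{100}\Bigr).
\]
If $\ell+1\le s\le n/2$, then $\frac{s(n-s)}{n-1}\ge\ell+1-\frac{\ell(\ell+1)}{n-1}\ge\ell+\frac12$, since $n-1\ge4\ell^2$. This is impossible, so $s\le\ell$.

We next compare means. As $\Exp u=c+\sigma sp$, inequality~\eqref{eq:close} gives
\[
\Bigl|\frac cp-(\ell-\sigma s)\Bigr|\le\eta+|\alpha|<1.
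\]
Here $\ell-\sigma s$ is an integer between $0$ and $2\ell$, and $1/p>2\ell^2$. Hence $c\ge0$, and there are two cases.

If $c\ge1$, then integrality gives $2\ell^2c\le\ell-\sigma s\le2\ell$. This forces $\ell=c=1$ and $\sigma s=-1$, so $u=1-x_i$ for some $i$. Let $\cA$ be the family of $k$-sets avoiding $i$. We have $|\cA|=\binom{n-1}{k}\ge N$, so~\eqref{eq:close} gives $|\cA\setminus\cF|\le\eta N\le\frac14|\cA|$. Each member of $\cA$ is disjoint from exactly $\binom{n-k-1}{k}=\frac{n-2k}{k}D$ others, whence
\[
\beta ND\ge\disj(\cF)\ge\Bigl(\frac12-\frac14\Bigr)|\cA|\,\frac{n-2k}{k}D\ge\frac{n-2k}{2n}ND .
\]
This contradicts the hypothesis on $\beta$.

Therefore $c=0$, so $\sigma s=\ell$ and $u=\sum_{i\in S}x_i$ with $|S|=\ell$. The union $\cS$ of the stars with centres in $S$ has characteristic function $\min(u,1)$, and $|f-\min(u,1)|\le|f-u|$ everywhere. By~\eqref{eq:close}, $|\cF\,\Delta\,\cS|\le\eta p\binom nk=\eta N$.
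\end{proof}

\section{Concluding remarks}\label{sec:conc}

Lemma~\ref{lem:round} is tailored to errors of size $O(p)$, which is all that Theorem~\ref{thm:removal} requires, whereas Filmus's theorem~\cite{fil16} also covers larger errors. On the other hand, our argument uses the fact that $f$ is $\{0,1\}$-valued only at the very end, to restrict the integers $m_i$. It therefore shows that any integer-valued function at squared distance $\eps\le p/80$ from its affine part is within squared distance $42\eps$ of a function $c_0+\sum_im_ix_i$ with integer coefficients.

We have not tried to optimise the constant $C$, and it would be interesting to know its best value as $\alpha$ and $\beta$ tend to zero. One may also ask whether exponentiating the affine part shortens the proofs of stability theorems in other settings, such as intersecting families of permutations or of subspaces.

\begin{thebibliography}{99}

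\bibitem{bkl23} J. Balogh, R. A. Krueger and H. Luo, Sharp threshold for the Erd\H{o}s--Ko--Rado theorem, \emph{Random Structures Algorithms} 62 (2023), 3--28.

\bibitem{bnr16} B. Bollob\'as, B. Narayanan and A. Raigorodskii, On the stability of the Erd\H{o}s--Ko--Rado theorem, \emph{J. Combin. Theory Ser. A} 137 (2016), 64--78.

\bibitem{dt16} S. Das and T. Tran, Removal and stability for Erd\H{o}s--Ko--Rado, \emph{SIAM J. Discrete Math.} 30 (2016), 1102--1114; arXiv:1412.7885.

\bibitem{df09} I. Dinur and E. Friedgut, Intersecting families are essentially contained in juntas, \emph{Combin. Probab. Comput.} 18 (2009), 107--122.

\bibitem{ekr61} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} 12 (1961), 313--320.

\bibitem{fil16} Y. Filmus, Friedgut--Kalai--Naor theorem for slices of the Boolean cube, \emph{Chicago J. Theoret. Comput. Sci.} (2016); arXiv:1410.7834.

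\bibitem{fil21a} Y. Filmus, FKN theorems for the biased cube and the slice, manuscript, 2021.

\bibitem{fil21b} Y. Filmus, Boolean functions on $S_n$ which are nearly linear, \emph{Discrete Analysis} 2021:25.

\bibitem{fri08} E. Friedgut, On the measure of intersecting families, uniqueness and stability, \emph{Combinatorica} 28 (2008), 503--528.

\bibitem{fkn02} E. Friedgut, G. Kalai and A. Naor, Boolean functions whose Fourier transform is concentrated on the first two levels, \emph{Adv. in Appl. Math.} 29 (2002), 427--437.

\bibitem{fr18} E. Friedgut and O. Regev, Kneser graphs are like Swiss cheese, \emph{Discrete Analysis} (2018); arXiv:1702.04073.

\bibitem{hal77} G. Hal\'asz, Estimates for the concentration function of combinatorial number theory and probability, \emph{Period. Math. Hungar.} 8 (1977), 197--211.

\bibitem{hm67} A. J. W. Hilton and E. C. Milner, Some intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} 18 (1967), 369--384.

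\bibitem{jow15} J. Jendrej, K. Oleszkiewicz and J. O. Wojtaszczyk, On some extensions of the FKN theorem, \emph{Theory Comput.} 11 (2015), 445--469.

\bibitem{kee08} P. Keevash, Shadows and intersections: stability and new proofs, \emph{Adv. Math.} 218 (2008), 1685--1703.

\bibitem{km10} P. Keevash and D. Mubayi, Set systems without a simplex or a cluster, \emph{Combinatorica} 30 (2010), 175--200.

\bibitem{kk20} N. Keller and O. Klein, A structure theorem for almost low-degree functions on the slice, \emph{Israel J. Math.} 240 (2020); arXiv:1901.08839.

\bibitem{lov79} L. Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} 25 (1979), 1--7.

\bibitem{ste86} C. Stein, \emph{Approximate Computation of Expectations}, IMS Lecture Notes--Monograph Series 7, 1986.

\bibitem{yang26} J. Yang, Intersecting families of sets are usually trivial for $n\ge2k+3$, arXiv:2608.00861, 2026.

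\end{thebibliography}

\end{document}
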